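# Pointed Brill–Noether divisors on the moduli space of curves of large genus

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\overline{\mathcal M}_{g,n}$ be the moduli space of stable $n$-pointed complex curves of genus $g$. Logan [L] introduced the following divisors on it and used their classes to study its Kodaira dimension.

**Definition.** Let $a=(a_1,\dots,a_n)$ be positive integers with sum $g$. The *pointed Brill–Noether divisor* $D_a$ is the closure in $\overline{\mathcal M}_{g,n}$ of the locus of smooth pointed curves with $h^0(a_1p_1+\dots+a_np_n)\ge 2$.

Which of these divisors span extremal rays of the pseudoeffective cone? For $n=1$ we have the Weierstrass divisor, which is extremal in several small genera; see [J]. For $n=g$ the divisor is extremal by Farkas and Verra [FV]. For $n>g$, Mullane [Mul] found infinitely many extremal divisors of a similar kind, with weights of both signs. To my knowledge, the question was open in large genus for the intermediate values of $n$. I will answer it for all weights, provided that $n/g$ stays away from $1$.

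**Theorem 1.1.** *For every $\varepsilon>0$ there is a $g_0$ such that $D_a$ is big whenever $g\ge g_0$ and $2\le n\le(1-\varepsilon)g$. In particular, $D_a$ is then neither rigid nor extremal.*

The divisor with $n=g$ is not big, so $1-\varepsilon$ cannot be replaced by $1$. For equal weights the answer in large genus is complete.

**Corollary 1.2.** *Let $g=mn$ be sufficiently large, with $n\ge2$. Then $D_{(m,\dots,m)}$ is big if and only if $m>1$.*

The proof also applies to $n=1$, where most of it is unnecessary. I do not determine $g_0$, or what happens when $0<g-n=o(g)$.

We compare $D_a$ with Hain's class $\Theta(a)$, which measures the Néron–Tate height of $\sum a_ip_i-\frac{g}{2g-2}K$. Let $\kappa$ be the pullback of $12\lambda-\delta$ from $\overline{\mathcal M}_g$, and let $\omega_i$ be the pullback of the relative dualizing class from the $i$th copy of $\overline{\mathcal M}_{g,1}$. The difference $D_a-\frac12\Theta(a)$ has two kinds of negative terms. The first are boundary terms. We control these by the recent theorem of Bakker and Grushevsky [BG] that the slope of $\overline{\mathcal M}_g$ tends to zero, together with their method of estimating volumes. The second is a multiple of $\sum a_i\omega_i$, and most of our work goes into controlling it.

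**Theorem 1.3.** *Fix $\varepsilon,\sigma>0$. If $g$ is sufficiently large, $n\le(1-\varepsilon)g$, and $a_1,\dots,a_n$ are positive integers with sum $g$, then*
$$\sigma\bigl(\Theta(a)+\kappa\bigr)-\frac1g\sum_i a_i\omega_i$$
*is pseudoeffective.*

Subtracting a small multiple of the separate heights from the height of a linear combination is the idea behind the line bundles of Vojta [V] and Faltings [F]. Here it has to be done over the whole moduli space, with constants that do not depend on the genus or the weights.

## 2. The Unpointed and Two-Pointed Cases

We assume $g\ge3$. Divisor classes and intersection numbers are those of the moduli stack; see [ACG] for the standard facts about them. We write $A\le B$ when $B-A$ is pseudoeffective. The letter $C$ denotes an absolute constant, which may change from line to line.

The class $\kappa$ is ample on $\overline{\mathcal M}_g$, and the $\omega_i$ are nef. We use $\lambda,\delta_0,\delta_h$ both for the classes on $\overline{\mathcal M}_g$ and for their pullbacks. The divisor $\delta_{h;S}$ parametrizes curves with a separating node, one side of which has genus $h$ and carries exactly the points in $S$. Thus
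$$\psi_i=\omega_i+\sum_{S\ni i}\delta_{0;S}.$$
The symbol $\sum'$ denotes a sum over the $\delta_{h;S}$ with $1\le h\le g/2$, each divisor being counted once. Put
$$\Delta_{ij}=\sum_{S\ni i,j}\delta_{0;S},\qquad \partial=\delta_0+\sum_{1\le h\le g/2}h\,\delta_h,\qquad u_h=\frac{2h-1}{2g-2}.$$
For $b\in\mathbf R^n$, write $b_S=\sum_{i\in S}b_i$ and $|b|=\sum_i b_i$.

We first record the known results that we need. The class of $D_a$ is as follows; see [L] and [Mü].

**Theorem 2.1.**
$$D_a=-\lambda+\sum_i\binom{a_i+1}{2}\omega_i-\sum_{i<j}a_ia_j\Delta_{ij}-{\sum}'\binom{|a_S-h|+1}{2}\delta_{h;S}.\qquad\square$$

**Definition.** For $b\in\mathbf R^n$, let
$$\Theta(b)=\sum_i\Bigl(b_i^2+\frac{|b|\,b_i}{g-1}\Bigr)\omega_i-2\sum_{i<j}b_ib_j\Delta_{ij}-\frac{|b|^2}{(2g-2)^2}\kappa-{\sum}'\bigl(b_S-u_h|b|\bigr)^2\delta_{h;S}.$$
This is a quadratic form in $b$, and we write $\langle b,c\rangle$ for the bilinear form with $\langle b,b\rangle=\Theta(b)$.

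The next statement is due to Hain [H]; see also [HdJ].

**Theorem 2.2.** *Suppose that the $b_i$ and $k=|b|/(2g-2)$ are integers. Then $\Theta(b)$ is represented by a closed positive current that is smooth on $\mathcal M_{g,n}$. On each fiber over $\mathcal M_g$, this current is the pullback of the invariant form of class $2\theta$ on the Jacobian under $(p_i)\mapsto\sum b_ip_i-kK$.* $\square$

The current is the curvature of the biextension metric. This metric is semipositive, and $\Theta(b)$ is the class of the extension on which it is continuous at the general points of the boundary. Its plurisubharmonic weights then extend across codimension two.

By homogeneity and continuity, $\Theta(b)\ge0$ for every real $b$. Consequently
$$\Theta(b\pm c)\le2\Theta(b)+2\Theta(c).\tag{1}$$
If all the $b_i$ are nonnegative, discarding terms in the definition gives
$$\Theta(b)\le\sum_i\Bigl(b_i^2+\frac{|b|\,b_i}{g-1}\Bigr)\omega_i.\tag{2}$$

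For a $\mathbf Q$-divisor $A$ on a projective variety of dimension $d$, put
$$v(A)=\lim_t\frac{h^0(tA)}{t^d}=\frac{\operatorname{vol}(A)}{d!},$$
where $t$ runs over sufficiently divisible integers. This function is monotone for $\le$, and it is positive exactly on big classes. If $A$ is nef, then $v(A)=\int\exp A$. See [Laz, §2.2].

Let $\tilde\kappa=\kappa+\sum\psi_i-\sum_S\delta_{0;S}$ be the usual ample kappa class on $\overline{\mathcal M}_{g,n}$. Set $v_{g,n}=v(\tilde\kappa)$ and $v_g=v_{g,0}$. The Weil–Petersson volume is $V_{g,n}=(2\pi^2)^{3g-3+n}v_{g,n}$. The first two estimates below are from [Mi, Lemma 3.2], and the third is from [MZ].

**Theorem 2.3.**

1. *For all $x_i\ge0$, we have $v(\tilde\kappa+\sum x_i\psi_i)\le v_{g,n}\exp(\pi\sum\sqrt{x_i})$.*
2. *We have $v_{g,n+1}\le C(2g-2+n)\,v_{g,n}$.*
3. *For fixed $n$, the ratio of $V_{g,n}$ to $(2g-3+n)!\,(4\pi^2)^{2g-3+n}/\sqrt g$ has a finite positive limit as $g\to\infty$.*

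*The first two statements hold for all stable $(g,n)$.* $\square$

We will use these estimates in the following form.

**Lemma 2.4.** *If $m\le g$ and $x_1,\dots,x_m>0$, then on $\overline{\mathcal M}_{g,m}$*
$$v\Bigl(\kappa+\sum_i x_i\omega_i\Bigr)\le v_g\prod_{i=1}^m\bigl(Cg\,x_i\,e^{\pi\sqrt{x_i}}\bigr).$$

*Proof.* The left side is a polynomial $F(x)$ with nonnegative coefficients. It is divisible by each $x_i$, because a monomial not involving $\omega_i$ is pulled back from $\overline{\mathcal M}_{g,m-1}$. With $y_i=\max(x_i,1)$, it follows that
$$F(x)\le F(y)\prod_i\min(x_i,1).$$
Since $\kappa\le\tilde\kappa$ and $\omega_i\le\psi_i$, Theorem 2.3 gives $F(y)\le v_g(Cg)^m\exp(\pi\sum\sqrt{y_i})$. Finally, $\sqrt{y_i}\le1+\sqrt{x_i}$. $\square$

We also need the estimate obtained by filtering sections by their order of vanishing [BG, Lemma 2.3 and Remark 2.4]. Let $E$ be a boundary divisor with gluing map $f$. If $f^*(A-xE)\le B$ for $0\le x\le t$, then
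$$v(A)-v(A-tE)\le Ct\,v(B).\tag{3}$$
The constant allows us to ignore factors of two coming from automorphisms.

**Proposition 2.5.** *For every $\rho>0$, we have $\partial\le\rho\kappa$ when $g$ is sufficiently large.*

*Proof.* By [BG, Proposition 2.8], the class $\kappa-\bigl(\frac{\log g}{8\pi}\bigr)^2\delta_0$ is pseudoeffective for large $g$. It therefore suffices to show that $\kappa-M\sum h\delta_h$ is big for each fixed integer $M$ and all large $g$. We follow [BG, §2.4], but let the coefficient grow with $h$.

Subtract the divisors $Mh\,\delta_h$ from $\kappa$ one at a time. On $\overline{\mathcal M}_{h,1}\times\overline{\mathcal M}_{g-h,1}$, the class $\kappa$ pulls back to the sum of the two classes $\tilde\kappa$. The class $\delta_h$ pulls back to $-\psi-\psi'$ plus an effective divisor, and the other boundary divisors pull back to effective divisors. By (3) and Theorem 2.3(1), the $h$th step lowers $v$ by at most
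$$CMh\,e^{2\pi\sqrt{Mh}}\,v_{h,1}v_{g-h,1}.$$
For $1\le h\le g/2$, Theorem 2.3(3) gives
$$\frac{v_{h,1}v_{g-h,1}}{v_g}\le C\,\frac{(2h-2)!\,(2g-2h-2)!}{(2g-3)!}=\frac{C}{2g-3}\binom{2g-4}{2h-2}^{-1}\le\frac{C\,4^{1-h}}{2g-3}.$$
The series $\sum_h h\,e^{2\pi\sqrt{Mh}}4^{-h}$ converges. So the total loss is $O_M(v_g/g)$, which is less than $v_g$ for large $g$. $\square$

**Proposition 2.6.** *For every $\rho>0$ and all sufficiently large $g$, independently of $n$,*
$$\Delta_{ij}\le\rho(\kappa+\omega_i+\omega_j).$$

*Proof.* All these classes are pulled back from $\overline{\mathcal M}_{g,2}$, so we work there. The nef class $A=\kappa+\omega_1+\omega_2$ has $v(A)\ge(2g-2)^2v_g$. The restriction of $A-x\Delta_{12}$ to $\Delta_{12}\cong\overline{\mathcal M}_{g,1}$ is $\kappa+(2+x)\omega$. Fix an integer $t\ge1/\rho$. By (3) and Lemma 2.4,
$$v(A)-v(A-t\Delta_{12})\le Cg\,t(2+t)e^{\pi\sqrt{2+t}}\,v_g.$$
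Thus $A-t\Delta_{12}$ is big for large $g$. $\square$

## 3. Points of Equal Weight

We now bound $\sum\omega_j$ over a set of points that have the same weight. The other points may have quite different weights. It will be essential that the coefficient of $\kappa$ does not grow with the size of the set.

**Theorem 3.1.** *For every $\varepsilon>0$ there is a $\gamma>0$ with the following property. Let $n\le(1-\varepsilon)g$, and let $b_1,\dots,b_n$ be positive rational numbers with $|b|\le g\min_i b_i$. If $J$ is a nonempty set of indices with $b_j=\alpha$ for all $j\in J$, then*
$$\Theta(b)\ge\alpha^2\Bigl(\gamma\sum_{j\in J}\omega_j-2\kappa\Bigr).$$

To prove this we add $g-n$ spare points of weight $\alpha$. We show that the required class becomes big after some of them are constrained to lie on divisors, and then we forget all of them. The device of restricting repeatedly and then forgetting points comes from [BG, §2.5], where it is applied to nodes. Each of our restrictions is the step used to prove Siu's inequality [Laz, Theorem 2.2.15].

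First we compute the effect of forgetting a point.

**Lemma 3.2.** *Let $\pi:\overline{\mathcal M}_{g,m}\to\overline{\mathcal M}_{g,m-1}$ forget the last point, where $m\ge2$, and put $P(A)=\pi_*(A\cdot\omega_m)/(2g-2)$. Then $P(\pi^*A)=A$, and for $b\in\mathbf R^{m-1}$ we have*
$$P\bigl(\Theta(b,1)\bigr)\le\Theta(b)+\kappa/g.$$

*Proof.* The first assertion is the projection formula. For the second, use
$$P(\omega_m)=\frac{\kappa}{2g-2},\qquad P(\Delta_{im})=\frac{\omega_i}{2g-2},$$
$$P(\delta_{h;S\cup\{m\}})=u_h\delta_{h;S},\qquad P(\delta_{h;S})=(1-u_h)\delta_{h;S},$$
where $h\ge1$ and $m\notin S$. Extend $b$ by $b_m=0$, and let $e_m$ be the last unit vector. Then
$$\langle b,e_m\rangle=\frac{|b|\omega_m+\sum_i b_i\omega_i}{2g-2}-\sum_{i<m}b_i\Delta_{im}-\frac{|b|\kappa}{(2g-2)^2}-{\sum}'(b_S-u_h|b|)(\mathbf 1_{m\in S}-u_h)\delta_{h;S}.$$
The formulas above give $P\langle b,e_m\rangle=0$. They also give
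$$P(\Theta(e_m))=\frac{2g-1}{(2g-2)^2}\kappa-\sum_{1\le h\le g/2}u_h(1-u_h)\delta_h\le\frac\kappa g.$$
Since $\Theta(b,1)=\pi^*\Theta(b)+2\langle b,e_m\rangle+\Theta(e_m)$, the lemma follows. $\square$

*Proof of Theorem 3.1.* By homogeneity we may assume $\alpha=1$, and then $|b|\le g$. Put $r=g-n$, so that $r\ge\varepsilon g$. Let $c=(b,1,\dots,1)\in\mathbf Q^g$ and
$$R=J\cup\{n+1,\dots,g\}.$$
Thus $|c|\le2g$, and $c_j=1$ for $j\in R$. We work on a resolution $X$ of the coarse space of $\overline{\mathcal M}_{g,g}$, with the class
$$A=\kappa+\Theta(c).$$

We start with a lower bound for $v(A)$. The volume of a class is at least the integral of the top power of the absolutely continuous part of any positive current representing it [B, Theorem 1.2]. Represent $\kappa$ by the pullback of a Fubini–Study form, and $\Theta(c)$ by the current of Theorem 2.2. Keeping one term of the binomial expansion, we get
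$$v(A)\ge v_g\cdot\frac1{g!}\int_{\text{fiber}}\Theta(c)^g.$$
On the $g$th power of a smooth curve, only terms of degree two in each factor contribute to this integral. It is therefore proportional to $\prod c_i^2$. When all the $c_i$ are $1$, it equals $2^g(g!)^2$, because the map to the Jacobian has degree $g!$ and $\theta^g=g!$. Hence
$$v(A)\ge v_g\,2^gg!\prod_i c_i^2\ge v_g\prod_{i=1}^g\frac{2g\,c_i^2}{e}.\tag{4}$$

Next we bound $A$ above by a nef class. The hypothesis on $|b|$ and (2) give
$$\Theta(b,0)\le\frac52\sum_{i\le n}b_i^2\omega_i,\qquad\Theta(0,\dots,0,1,\dots,1)\le2\sum_{i>n}\omega_i.$$
By (1),
$$A\le N:=\kappa+5\sum_i c_i^2\omega_i.\tag{5}$$

Let $\gamma<1$ and $s$ be positive rational numbers, and for $j\in R$ put
$$H_j=\gamma(\omega_j+s\kappa).$$
This is the pullback of an ample class on $\overline{\mathcal M}_{g,1}$, since $\omega$ is nef and is ample relative to $\overline{\mathcal M}_g$. Choose $\ell$ sufficiently divisible, and let $E_j\in|\ell H_j|$ be the pullback of a very general very ample divisor. For $T\subseteq R$, put
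$$X_T=\bigcap_{j\in T}E_j,\qquad v_T(B)=\ell^{-\#T}\,v(B|_{X_T}).$$
If $j\notin T$, then $X_T$ maps onto the $j$th copy of $\overline{\mathcal M}_{g,1}$. By Bertini's theorem and induction, each $X_T$ is smooth and irreducible of codimension $\#T$. Because the $E_j$ are very general, (5) remains true on each $X_T$.

We claim that $\gamma$ can be chosen, depending only on $\varepsilon$, so that the following holds for every sufficiently small $s$:

$(*)$ *There is a $T\subset R$ with $\#T<r$ such that $A-\sum_{j\in R\setminus T}H_j$ is big on $X_T$.*

Suppose that $(*)$ fails. For a $\mathbf Q$-divisor $B$ and $j\in R\setminus T$, filter the sections of $tB$ on $X_T$ by their order of vanishing along $E_j$. As $|E_j|$ is base point free, this gives
$$h^0(X_T,tB)-h^0(X_T,tB-tH_j)\le\frac t\ell\,h^0(X_{T\cup\{j\}},tB)$$
for sufficiently divisible $t$. Therefore
$$v_T(B)-v_T(B-H_j)\le v_{T\cup\{j\}}(B).\tag{6}$$

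With the convention $\max\emptyset=0$, put
$$A_T=A-\sum_{j\in R\setminus T,\ j<\max T}H_j.$$
Suppose $\#T<r$, and subtract from $A_T$ the classes $H_j$ with $j>\max T$, in increasing order. Just before $H_j$ is subtracted, the class is $A_{T\cup\{j\}}$. The final class has volume zero on $X_T$, because $(*)$ fails. So (6) gives
$$v_T(A_T)\le\sum_{j\in R,\ j>\max T}v_{T\cup\{j\}}(A_{T\cup\{j\}}).$$
Start with $T=\emptyset$ and apply this $r$ times. Each subset of size $r$ occurs once, and so
$$v(A)\le\sum_{\#T=r}v_T(A_T)\le\sum_{\#T=r}v_T(N).\tag{7}$$

As $N$ is nef, $v_T(N)=\int\exp(N)\prod_{j\in T}H_j$. When $s\to0$, this tends to
$$\gamma^r\int\exp(N)\prod_{j\in T}\omega_j\ \le\ \gamma^r\int\exp\Bigl(\kappa+6\sum_i c_i^2\omega_i\Bigr).$$
The inequality holds because $\prod_{j\in T}\omega_j$ is one of the terms of $\exp(\sum c_i^2\omega_i)$, and all the classes involved are nef. There are at most $2^g$ subsets $T$. For small $s$, then, (7) and Lemma 2.4 give
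$$v(A)\le2^{g+1}\gamma^r\,v_g\prod_{i=1}^g\bigl(6Cg\,c_i^2\,e^{\pi\sqrt6\,c_i}\bigr).$$
Compare this with (4). The factors $v_g$ and $g\,c_i^2$ cancel. Since $|c|\le2g$ and $r\ge\varepsilon g$, we obtain
$$1\le C_1^{\,g}\,\gamma^{\varepsilon g}$$
for an absolute constant $C_1>1$. This is false if $\gamma<C_1^{-1/\varepsilon}$, which proves the claim.

It remains to forget the spare points. The class $A$ on $\overline{\mathcal M}_{g,g}$ is invariant under permutations of $R$. After relabeling, we may therefore assume that the set $T$ in $(*)$ lies in $\{n+1,\dots,g\}$. Since the $H_j$ are semiample, $(*)$ implies that the cycle class
$$\Bigl(A-\sum_{j\in J}H_j\Bigr)\cdot\prod_{j>n}H_j$$
is effective. Push it forward to $\overline{\mathcal M}_{g,n}$, divide by $\gamma^r(2g-2)^r$, and let $s\to0$. The result is a pseudoeffective divisor class. By $r$ applications of Lemma 3.2, it is at most
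$$\kappa+\Theta(b)+\frac rg\kappa-\gamma\sum_{j\in J}\omega_j.$$
Here we use that $P$ preserves pseudoeffectivity, as $\omega_m$ is nef. Since $r\le g$, the theorem follows. $\square$

## 4. The General Case

Now let $a_1,\dots,a_n$ be positive integers with sum $g$, where $n\le(1-\varepsilon)g$, and put
$$\Omega=\frac1g\sum_i a_i\omega_i.$$

*Proof of Theorem 1.3.* Let $\gamma$ be given by Theorem 3.1, and fix a rational $\eta\in(0,1)$ with $8\eta^2\le\gamma$. We treat separately the points with $a_i\le\tau g$ and those with $a_i>\tau g$, where $\tau>0$ will be chosen at the end.

For the first kind, we group the points by the approximate size of their weights. For $\alpha=(1+\eta)^l$, with $l\ge0$ an integer, let
$$J_\alpha=\{j:\alpha\le a_j<(1+\eta)\alpha\},\qquad W_\alpha=\sum_{j\in J_\alpha}\omega_j.$$
Suppose that $J_\alpha$ is nonempty. Define $b$ by replacing $a_j$ with $\alpha$ for $j\in J_\alpha$ and leaving the other weights unchanged. Then $|b|\le g$ and $\min b_i\ge1$, so Theorem 3.1 applies to $b$.

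The vector $a-b$ is supported on $J_\alpha$, and its entries lie between $0$ and $\eta\alpha$. As $n\le g-1$, inequality (2) gives $\Theta(a-b)\le2\eta^2\alpha^2W_\alpha$. By Theorem 3.1 and (1),
$$\alpha^2(\gamma W_\alpha-2\kappa)\le\Theta(b)\le2\Theta(a)+4\eta^2\alpha^2W_\alpha.$$
Thus $W_\alpha\le\frac4\gamma\bigl(\kappa+\Theta(a)/\alpha^2\bigr)$, and
$$\sum_{j\in J_\alpha}a_j\omega_j\le2\alpha W_\alpha\le\frac8\gamma\Bigl(\alpha\kappa+\frac{\Theta(a)}{\alpha}\Bigr).$$
Sum over the values $\alpha\le\tau g$. They form a geometric progression, so $\sum\alpha\le2\tau g/\eta$ and $\sum1/\alpha\le2/\eta$. We get
$$\frac1g\sum_{a_j\le\tau g}a_j\omega_j\le\frac{16}{\gamma\eta}\Bigl(\tau\kappa+\frac{\Theta(a)}{g}\Bigr).\tag{8}$$

For the second kind, fix $0<\rho\le\tau/4$. Take $g\ge1/\rho$ large enough that Propositions 2.5 and 2.6 hold for $\rho$. Suppose that $a_i>\tau g$, and let $e_i$ be the $i$th unit vector. From $\Theta(a-e_i)\ge0$ and (2), we have
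$$\langle a,e_i\rangle\le\tfrac12\Theta(a)+\tfrac12\Theta(e_i)\le\tfrac12\Theta(a)+\omega_i.$$
On the other hand, the definition of $\Theta$ gives
$$\langle a,e_i\rangle=a_i\omega_i+\frac{g(\omega_i+\Omega)}{2g-2}-\sum_{j\ne i}a_j\Delta_{ij}-\frac{g\kappa}{(2g-2)^2}-{\sum}'(a_S-u_hg)(\mathbf 1_{i\in S}-u_h)\delta_{h;S}.$$
The coefficients in the last sum have absolute value at most $g$, so that sum is at most $g\partial\le\rho g\kappa$. By Proposition 2.6,
$$\sum_{j\ne i}a_j\Delta_{ij}\le\rho g(\kappa+\omega_i+\Omega).$$
It follows that
$$\langle a,e_i\rangle\ge(\tau-\rho)g\,\omega_i-\rho g(3\kappa+\Omega).$$
Compare the two bounds for $\langle a,e_i\rangle$ and divide by $g$. Since $\tau-\rho-1/g\ge\tau/2$, we obtain
$$\omega_i\le\frac{2\rho}{\tau}\bigl(\Theta(a)+3\kappa+\Omega\bigr).\tag{9}$$

Multiply (9) by $a_i/g$, sum over the points with $a_i>\tau g$, and add (8). Because $2\rho/\tau\le1/2$, the term in $\Omega$ on the right can be absorbed on the left. This leaves
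$$\Omega\le\frac{32}{\gamma\eta}\Bigl(\tau\kappa+\frac{\Theta(a)}{g}\Bigr)+\frac{4\rho}{\tau}\bigl(\Theta(a)+3\kappa\bigr).$$
The constants $\gamma$ and $\eta$ depend only on $\varepsilon$. Choose first $\tau$ small, then $\rho$ small, and then $g$ large. The right side is then at most $\sigma(\Theta(a)+\kappa)$, and none of the choices depends on $n$ or $a$. $\square$

*Proof of Theorem 1.1.* By Theorem 2.1 and the definition of $\Theta$,
$$D_a-\tfrac12\Theta(a)=\frac{g^2}{8(g-1)^2}\kappa-\lambda-\frac{g}{2g-2}\Omega-{\sum}'c_{h,S}\,\delta_{h;S}$$
for certain numbers $c_{h,S}$. To estimate them, put $x=a_S-h$ and $y=\frac12-u_h$. Then $0\le y\le\frac12$ and $a_S-u_hg=x+y$, so
$$c_{h,S}=\frac{x^2+|x|}{2}-\frac{(x+y)^2}{2}\le\frac{|x|}{2}-xy.$$
If $x\ge0$, the right side is $xu_h\le(g-h)u_h\le h$. If $x<0$, it is at most $|x|\le h$. Hence $\sum'c_{h,S}\delta_{h;S}\le\partial$. Also $\lambda\le(\kappa+\partial)/12$. Therefore
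$$D_a\ge\tfrac12\Theta(a)+\frac{\kappa}{24}-\Omega-2\partial.$$

For large $g$, Theorem 1.3 and Proposition 2.5 give
$$2\Omega\le\frac{\Theta(a)+\kappa}{100},\qquad2\partial\le\frac{\kappa}{100}.$$
Since $\Theta(a)\ge0$, we conclude that
$$D_a\ge\Omega+\frac{\kappa}{50}.$$
The class on the right is nef. Its top self-intersection is positive, because $\kappa^{3g-3}\omega_1\cdots\omega_n>0$. So it is big, and so is $D_a$. $\square$

*Proof of Corollary 1.2.* If $m\ge2$, then $n\le g/2$, and Theorem 1.1 applies. If $m=1$, restrict $D_a$ to the fiber over a general curve $Y$ of genus $g$. The restriction is the pullback of the exceptional divisor of the birational morphism $\operatorname{Sym}^gY\to\operatorname{Pic}^gY$. This divisor is not big, so $D_a$ is not big. $\square$
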